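\documentclass[reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Spaces}{\mathbf{Spaces}}
\newcommand{\hpC}{\mathbf{hp}\calC}
\newcommand{\hpCu}{\mathbf{hp}\calC^{\mathrm{u}}}
\newcommand{\Ex}{\mathbb{E}\mathbf{x}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rhat}{\widehat{\R}^n}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fw}{\mathrm{fw}}
\newcommand{\oto}{\rightsquigarrow}
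\newcommand{\hto}{\nrightarrow}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\ho}{Ho}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}

\begin{document}

\title{A short proof of the existence theorem for twisted umkehr maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55N20 (Primary) 55R70, 55M05 (Secondary)}

\begin{abstract}
We give a short proof of Lahtinen's existence theorem for the cartesian
morphisms that induce twisted umkehr maps. We include a proof of its
geometric input, Costenoble--Waner duality for smooth closed manifolds.
Only one of the two triangle identities of this duality has to be checked.
It comes down to the contractibility of a punctured sphere, and the other
then holds because the ring of integers has no nontrivial idempotents.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

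The Pontryagin--Thom collapse is the classical source of wrong-way maps in
the homology of manifolds. Atiyah \cite{Atiyah} showed that it exhibits a
Thom spectrum as the dual of a closed manifold, and Costenoble and Waner
\cite{CW} and May and Sigurdsson \cite{MS} refined this to a duality of
parametrized spectra. Lahtinen \cite{Lahtinen} has recently used the refined
duality to characterize twisted umkehr maps by a universal property. In this
paper we give a short proof of the existence theorem at the centre of his
theory.

Let $\calC$ be a presentable symmetric monoidal $\infty$--category. The
theory involves two categories $\hpC$ and $\hpCu$ over the category of
spaces. The objects of both are the parametrized $\calC$--objects over
varying base spaces. Morphisms of $\hpC$ induce the ordinary maps on twisted
homology, while morphisms of $\hpCu$, written $W\oto X$, induce the umkehr
maps. A product $\oslash$ twists a morphism of $\hpCu$ by a cartesian
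morphism of $\hpC$. A continuous map is called \emph{small-fibred} with
respect to $\calC$ if each of its homotopy fibres is Costenoble--Waner
dualizable in $\calC$. All of these notions are recalled in
Section~\ref{sec:prelim}. The following is \cite[Thm.~1.1]{Lahtinen}; we will
prove it in Section~\ref{sec:proof}.

\begin{thrm}
\label{thm:main}
Let $p\colon E\to B$ be a continuous map.
\begin{enumerate}[(i)]
\item\label{it:exist}
If $p$ is small-fibred with respect to $\calC$, then $p$ is covered by a
cartesian morphism $\theta_p\colon\omega_p\oto S_B$ of $\hpCu$.
\item\label{it:twist}
For $p$ and $\theta_p$ as in (\ref{it:exist}) and every cartesian morphism
$\varphi\colon Y\to X$ of $\hpC$ over $p$, the morphism
\[
  \varphi\oslash\theta_p\colon Y\otimes_E\omega_p\oto X\otimes_B S_B\simeq X
\]
is cartesian in $\hpCu$. Thus every object over $B$ is the target of a
cartesian morphism of $\hpCu$ over $p$.
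\item\label{it:mfld}
A bundle $p$ of smooth closed manifolds, with vertical tangent bundle
$\tau_p$, is small-fibred with respect to $\Sp$. The morphism
$\theta_p^{\Sp}\colon S^{-\tau_p}\oto S_B$ defined by a fibrewise
Pontryagin--Thom collapse map is cartesian, and so serves as $\theta_p$.
\item\label{it:transport}
If $L\colon\Sp\to\calC$ is a symmetric monoidal left adjoint, then a bundle
$p$ as in (\ref{it:mfld}) is also small-fibred with respect to $\calC$, and
\[
  L_\fw(\theta_p^{\Sp})\colon L_\fw(S^{-\tau_p})\oto L_\fw(S_B)\simeq S_B
\]
is cartesian in $\hpCu$, and so serves as $\theta_p$.
\end{enumerate}
\end{thrm}

The theorem has a formal half and a geometric half. The formal half passes
from the fibres of $p$ to $p$ itself. In \cite{Lahtinen} this is done by
constructing a framed bicategory over every base space, comparing these
bicategories by closed base change functors, and developing a calculus of
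supercartesian and hypercartesian morphisms. We use instead that the desired
morphism is on each fibre an initial object of a comma $\infty$--category, so
that the choices form a contractible space. This device is standard; compare
\cite[Prop.~2.4.4.9]{HTT}. The reading of duality as an adjunction between
categories of local systems is also known. It underlies the adjointable maps
of Carmeli, Cnossen, Ramzi and Yanovski \cite{CCRY} and the twisted
ambidexterity of Cnossen \cite[Prop.~3.29]{Cnossen}; see also \cite{HKK}.

The geometric half is the following theorem, which \cite{Lahtinen} quotes
from \cite[Thms.~18.5.1 and 18.6.1]{MS}. It will be proven in
Section~\ref{sec:manifolds}.

\begin{thrm}
\label{thm:cw}
Every smooth closed manifold $M$ is Costenoble--Waner dualizable in $\Sp$.
Its dual is $S^{-\tau_M}$, and the Pontryagin--Thom collapse map
$S\to M^{-\tau_M}$ is the unit of the duality.
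\end{thrm}

Our main simplification lies here. The existing direct proofs write down a
unit and a counit and verify the two triangle identities; see
\cite[Ch.~18]{MS} and Malkiewich \cite[Thm.~7.7.1]{Malkiewich}. Other
approaches to duality for manifolds go through Poincar\'e duality and the
dualizing spectrum \cite{Klein}, \cite[App.~A]{Land}, or through the six
operations for sheaves \cite{Volpe}. We use the usual unit and counit, which
are modelled on those of Dold and Puppe \cite{DP}. However, we show only that
the easier of the two triangle composites is invertible, and this is a single
application of excision. After a normalization, the other composite is then
idempotent, by an observation of Par\'e \cite[Exercise~IV.1.4]{MacLane}; see
also \cite[Tag~02CX]{Kerodon}. But a family of spheres over a connected base
has no idempotent endomorphisms other than $0$ and $\id$, and $0$ is easily
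excluded. We have not seen Par\'e's observation used in this way before. The
resulting proof needs no homotopy for the second triangle identity, no
induction over cells or open covers, and no form of Poincar\'e, Alexander or
Atiyah duality.

The paper is organized as follows. Section~\ref{sec:prelim} recalls the
definitions and translates them into statements about universal arrows.
Section~\ref{sec:families} contains the formal half of the proof and
Section~\ref{sec:manifolds} the geometric half. Section~\ref{sec:proof}
combines them. From \cite{Lahtinen} we use only definitions.

\subsection*{Notations and conventions}
The tensor product of $\calC$ preserves colimits in each variable, and its
unit is $S$. We write $[X,Y]=\pi_0\Map(X,Y)$. The letter $r$ denotes the map
from any space to the point, and $\pi_1$, $\pi_2$, $\pi_{12},\dots$ denote
projections out of products.

\section{Parametrized objects and universal arrows}
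\label{sec:prelim}

In this section we fix the terminology of Theorem~\ref{thm:main} and relate
both cartesian morphisms and Costenoble--Waner duality to universal arrows.

\subsection{Base change functors}

For a space $B$, let $\calC_{/B}=\Fun(\Pi_\infty(B)^\op,\calC)$, with the
pointwise tensor product $\otimes_B$ and unit $S_B$. A morphism of
$\calC_{/B}$ is an equivalence if it is so on every fibre. A map
$f\colon A\to B$ induces a symmetric monoidal functor
$f^\ast\colon\calC_{/B}\to\calC_{/A}$ with left adjoint $f_!$. We will use
the following foundational facts, for which see
\cite[\S\S5--6 and App.~B]{ABG}.

\begin{enumerate}[(B1)]
\item\label{B:bc}
The base change map $h_!g^\ast\to f^\ast k_!$ of a homotopy cartesian square
$kg=fh$ is an equivalence. So is the projection formula map
$f_!(f^\ast X\otimes_A W)\to X\otimes_B f_!W$.
\item\label{B:descent}
Let $p\colon E\to B$ have homotopy fibres $E_b$. Then
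$\calC_{/E}\simeq\lim_b\calC_{/E_b}$ and $\calC_{/B}\simeq\lim_b\calC$, the
limits being indexed by the $\infty$--groupoid of $B$. The functor $p^\ast$
is the limit of the functors $r^\ast\colon\calC\to\calC_{/E_b}$, and $p_!$ is
the limit of their left adjoints $r_!$ (cf.\ \cite[Cor.~4.7.4.18]{HA}). The
projection formula for $p$ restricts to those for the maps $E_b\to\pt$.
\item\label{B:L}
Applied pointwise, a symmetric monoidal left adjoint $\calC\to\calD$ commutes
with $\otimes$, $f^\ast$ and $f_!$, compatibly with the equivalences in
(B\ref{B:bc}).
\item\label{B:spaces}
$\Spaces_{/B}$ is the $\infty$--category of spaces over $B$. Here $f_!$ is
composition with $f$, and $f^\ast$ is homotopy pullback.
\end{enumerate}

\subsection{Cartesian morphisms}

A morphism $Y\to X$ of $\hpC$ over $p\colon E\to B$ is a morphism
$Y\to p^\ast X$ of $\ho(\calC_{/E})$. It is cartesian when the latter is
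invertible.

A morphism $\theta\colon W\oto X$ of $\hpCu$ over $p$ is a morphism
$\eta\colon X\to p_!W$ of $\ho(\calC_{/B})$, which we call the \emph{arrow}
of $\theta$. (In the notation of \cite{Lahtinen}, $\theta$ is the zigzag
$W\to p_!W\leftarrow X$.) If $\kappa\colon Z\oto W$ covers $h\colon D\to E$
and has arrow $\zeta$, then $\theta\circ\kappa$ has arrow
\begin{equation}
\label{eq:comp}
  X\xrightarrow{\ \eta\ }p_!W\xrightarrow{\ p_!\zeta\ }p_!h_!Z\simeq(ph)_!Z.
\end{equation}
The functor $L_\fw$ applies $L$ pointwise to objects and arrows, using
(B\ref{B:L}).

Given $\eta\colon S_B\to p_!W$ and $X\in\calC_{/B}$, we write $\eta^X$ for
the composite
\[
  \eta^X\colon X\simeq X\otimes_B S_B
  \xrightarrow{\ \id\otimes\eta\ }X\otimes_B p_!W
  \simeq p_!(p^\ast X\otimes_E W).
\]
Suppose that $\theta$ has arrow $\eta$ and that $\varphi\colon Y\to X$ is
cartesian over $p$. By definition, $\varphi\oslash\theta$ is the morphism
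with arrow $\eta^X$, where $Y$ is identified with $p^\ast X$ by means of
$\varphi$.

\begin{defn}
Let $G\colon\calD\to\calE$ be a functor of $\infty$--categories. An arrow
$\eta\colon X\to GW$ is \emph{universal} if the map
\[
  \Map(W,Z)\longrightarrow\Map(X,GZ),\qquad f\longmapsto G(f)\circ\eta
\]
is an equivalence for all $Z\in\calD$. Equivalently, $(W,\eta)$ is an initial
object of the comma $\infty$--category
$X{\downarrow}G=\calD\times_{\calE}\calE_{X/}$.
\end{defn}

\begin{lemma}
\label{lm:cart}
A morphism $\theta\colon W\oto X$ of $\hpCu$ over $p$ is cartesian if its
arrow $\eta$ is universal for $p_!$.
\end{lemma}

\begin{proof}
Let $h\colon D\to E$ and $Z\in\calC_{/D}$. We must show that composition with
$\theta$ is a bijection from the morphisms $Z\oto W$ over $h$ to the
morphisms $Z\oto X$ over $ph$. By \eqref{eq:comp}, this is the map
$[W,h_!Z]\to[X,p_!h_!Z]$ given by $\zeta\mapsto p_!(\zeta)\circ\eta$, and it
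is bijective by assumption.
\end{proof}

\subsection{Costenoble--Waner duality}

The duality is defined in the bicategory $\Ex(\calC)$ of spaces in which the
$1$--cells $A\hto B$ form the category $\ho(\calC_{/A\times B})$. Composition
and units are given by
\[
  K\odot K'=(\pi_{13})_!(\pi_{12}^\ast K\otimes\pi_{23}^\ast K'),
  \qquad U_A=\delta_!S_A,
\]
where $\delta$ is the diagonal map. The associativity and unit constraints
are built from the equivalences in (B\ref{B:bc}), and we suppress them from
the notation.

Fix a space $F$ and write $I\colon\pt\hto F$ for the $1$--cell $S_F$. We view
objects $Z\in\calC_{/F}$ as $1$--cells $F\hto\pt$ and objects $X\in\calC$ as
$1$--cells $\pt\hto\pt$. Then, for $K\in\calC_{/F\times F}$,
\begin{equation}
\label{eq:dictionary}
\begin{aligned}
  I\odot Z&\simeq r_!Z, &\qquad Z\odot X&\simeq r^\ast X\otimes_F Z,\\
  I\odot K&\simeq(\pi_2)_!K, & Z\odot I&\simeq\pi_1^\ast Z.
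\end{aligned}
\end{equation}
An object $T\in\calC_{/F}$ together with morphisms $\eta\colon S\to I\odot T$
and $\varepsilon\colon T\odot I\to U_F$ gives rise to two \emph{triangle
composites}
\[
  a=(I\odot\varepsilon)\circ(\eta\odot I)\colon I\to I,
  \qquad
  b=(\varepsilon\odot T)\circ(T\odot\eta)\colon T\to T.
\]

\begin{defn}
We call $\eta\colon S\to r_!T$ a \emph{duality unit} if there is an
$\varepsilon$ for which $a=\id$ and $b=\id$. If $F$ has a duality unit, it is
\emph{Costenoble--Waner dualizable} in $\calC$, with dual $T$.
\end{defn}

This notion depends only on the $\infty$--groupoid of $F$, and it is
unaffected if $(T,\eta)$ is replaced by an equivalent pair.

For arbitrary $\eta$ and $\varepsilon$, and for $X\in\calC$ and
$Z\in\calC_{/F}$, consider the maps
\begin{align*}
  \alpha&\colon[T\odot X,Z]\to[X,I\odot Z], &
  \alpha(f)&=(I\odot f)\circ(\eta\odot X),\\
  \beta&\colon[X,I\odot Z]\to[T\odot X,Z], &
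  \beta(g)&=(\varepsilon\odot Z)\circ(T\odot g).
\end{align*}
The interchange law gives
$(I\odot T\odot g)\circ(\eta\odot X)=(\eta\odot I\odot Z)\circ g$ and
$(\varepsilon\odot Z)\circ(T\odot I\odot f)=f\circ(\varepsilon\odot T\odot X)$.
Hence
\begin{equation}
\label{eq:roundtrip}
  \alpha\beta(g)=(a\odot Z)\circ g
  \qquad\text{and}\qquad
  \beta\alpha(f)=f\circ(b\odot X).
\end{equation}

\begin{lemma}
\label{lm:unit}
If $\eta\colon S\to r_!T$ is a duality unit, then $\eta^X$ is universal for
$r_!$ for every $X\in\calC$.
\end{lemma}

\begin{proof}
Fix $Z$, and let
\[
  \Phi_X\colon\Map(r^\ast X\otimes_F T,Z)\longrightarrow\Map(X,r_!Z)
\]
be the map defined by $\eta^X$. Under \eqref{eq:dictionary}, $\pi_0\Phi_X$ is
$\alpha$, which is a bijection by \eqref{eq:roundtrip}. The map $\Phi_X$ is
natural in $X$, and its source and target take colimits in $X$ to limits. So
for any $\infty$--groupoid $K$, the map $\Map(K,\Phi_X)$ is $\Phi_{X'}$,
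where $X'$ is the colimit of the constant $K$--indexed diagram at $X$. Thus
$\Phi_X$ induces a bijection on $[K,-]$ for every $K$, and is therefore an
equivalence.
\end{proof}

\section{Universal arrows in families}
\label{sec:families}

The goal of this section is Proposition~\ref{prop:fibrewise}, which reduces
Theorem~\ref{thm:main} to statements about single fibres. It rests on the
following general lemma.

\begin{lemma}
\label{lm:families}
Let $G\colon\calD\to\calE$ be the limit of a diagram of functors
$G_k\colon\calD_k\to\calE_k$ indexed by an $\infty$--groupoid, and let
$X\in\calE$ have components $X_k$.
\begin{enumerate}[(i)]
\item\label{it:detect}
An arrow $\eta\colon X\to GW$ is universal if all its components $\eta_k$
are.
\item\label{it:glue}
If every $X_k$ has a universal arrow for $G_k$, then there is an arrow
$\eta\colon X\to GW$ all of whose components are universal.
\end{enumerate}
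\end{lemma}

\begin{proof}
(\ref{it:detect}): Mapping spaces in a limit of $\infty$--categories are
limits of mapping spaces. So $\Map(W,Z)\to\Map(X,GZ)$ is the limit of the
equivalences $\Map(W_k,Z_k)\to\Map(X_k,G_kZ_k)$.

(\ref{it:glue}): Pullbacks and undercategories commute with limits, so
$X{\downarrow}G\simeq\lim_k X_k{\downarrow}G_k$. The transition functors of
this diagram are equivalences. Therefore the full subcategories
$J_k\subset X_k{\downarrow}G_k$ of initial objects form a subdiagram. Each
$J_k$ is nonempty by assumption, and hence is a contractible
$\infty$--groupoid. It follows that $\lim_kJ_k$ is contractible, and any of
its objects is an arrow of the required kind.
\end{proof}

\begin{prop}
\label{prop:fibrewise}
Let $p\colon E\to B$ be a continuous map.
\begin{enumerate}[(i)]
\item\label{it:recognize}
Suppose every fibre $\eta_b$ of $\eta\colon S_B\to p_!W$ is a duality unit
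for $E_b$. Then $\eta^X$ is universal for $p_!$ for every $X\in\calC_{/B}$.
In particular, $\eta$ is universal.
\item\label{it:construct}
If $p$ is small-fibred with respect to $\calC$, then such an $\eta$ exists.
\end{enumerate}
\end{prop}

\begin{proof}
By (B\ref{B:descent}), Lemma~\ref{lm:families} applies to $G=p_!$.

(\ref{it:recognize}): The fibre of $\eta^X$ over $b$ is $(\eta_b)^{X_b}$,
which is universal by Lemma~\ref{lm:unit}. Now apply
Lemma~\ref{lm:families}(\ref{it:detect}).

(\ref{it:construct}): Each $E_b$ has a duality unit, and this is a universal
arrow out of $S$ by Lemma~\ref{lm:unit}. By
Lemma~\ref{lm:families}(\ref{it:glue}), there is an $\eta\colon S_B\to p_!W$
with universal fibres. Universal arrows out of a given object are unique up
to equivalence, so every $\eta_b$ is a duality unit.
\end{proof}

\section{Costenoble--Waner duality for manifolds}
\label{sec:manifolds}

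In this section $\calC=\Sp$, and our aim is to prove Theorem~\ref{thm:cw}.
We first show that one triangle composite suffices, and then compute it.

\subsection{One triangle composite suffices}

\begin{lemma}
\label{lm:one}
Let $F$ be a space, and suppose every fibre of $T\in\Sp_{/F}$ is equivalent
to $\Sigma^kS$ for some $k\in\Z$. If $\eta\colon S\to I\odot T$ and
$\varepsilon\colon T\odot I\to U_F$ are morphisms whose triangle composite
$a\colon I\to I$ is invertible, then $\eta$ is a duality unit.
\end{lemma}

\begin{proof}
Replace $\varepsilon$ by $\varepsilon\circ(T\odot a^{-1})$. By the
interchange law, this replaces $a$ by $a\circ a^{-1}$, so we may assume that
$a=\id$. We will show that $b=\id$. Taking $X=S$ in \eqref{eq:roundtrip}, we
have for every $Z\in\Sp_{/F}$ maps
$\alpha\colon[T,Z]\rightleftarrows[S,r_!Z]:\beta$ with
\[
  \alpha\beta=\id\qquad\text{and}\qquad\beta\alpha(f)=f\circ b.
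\]
For $Z=T$ this gives
$b\circ b=\beta\alpha\beta\alpha(\id)=\beta\alpha(\id)=b$. So each fibre of
$b$ is an idempotent of the ring $[\Sigma^kS,\Sigma^kS]=\Z$, and has degree
$0$ or $1$. The degree is constant on each path component of $F$.

Suppose the degree is $0$ on a path component $F_0$. Over $F_0$, the
idempotent $\id-b$ is an equivalence on fibres and hence invertible. An
invertible idempotent is the identity, so $b|F_0=0$. Pick a point
$x\colon\pt\to F_0\subset F$ and let $Z=x_!S$. Since $Z$ vanishes outside
$F_0$, we have $f\circ b=0$ for all $f\in[T,Z]$. Every $g\in[S,r_!Z]$
therefore satisfies
\[
  g=\alpha\beta\alpha\beta(g)=\alpha(\beta(g)\circ b)=\alpha(0)=0.
\]
This is absurd, because $r_!Z\simeq S$.

Thus $b$ has degree $1$ on all fibres. It is then an invertible idempotent,
so $b=\id$.
\end{proof}

\subsection{Pairs over a base}

Given a pair of spaces $(V,V_0)$ and a map $V\to A$, let
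$\pair{V,V_0}_A\in\Sp_{/A}$ be the cofibre of the map of fibrewise suspension
spectra
\[
  \Sigma^\infty_{+A}V_0\longrightarrow\Sigma^\infty_{+A}V.
\]
We omit the subscript when $A=\pt$. The construction is functorial in pairs
over $A$ and has the following properties.

\begin{enumerate}[(P1)]
\item\label{P:htpy}
A map of pairs over $A$ which is a weak equivalence on both $V$ and $V_0$
induces an equivalence. Homotopic maps $V\to A$ give equivalent objects.
\item\label{P:bc}
For $g\colon A\to A'$ we have $g_!\pair{V,V_0}_A\simeq\pair{V,V_0}_{A'}$, and
for any space $C$ we have
$\pi_1^\ast\pair{V,V_0}_A\simeq\pair{V\times C,V_0\times C}_{A\times C}$,
both naturally. These identifications turn the base change equivalence
\[
  (\pi_2)_!\pi_1^\ast\pair{V,V_0}_A\simeq r^\ast r_!\pair{V,V_0}_A
\]
into the identity map of $\pair{V\times C,V_0\times C}_C$.
\item\label{P:exc}
(Excision) If $V'$ and $V_0$ are open and cover $V$, then
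$\pair{V',V'\cap V_0}_A\to\pair{V,V_0}_A$ is an equivalence.
\end{enumerate}

Properties (P\ref{P:htpy}) and (P\ref{P:bc}) follow from (B\ref{B:spaces})
and from (B\ref{B:L}) applied to $\Sigma^\infty_+$. For (P\ref{P:exc}), note
that $V$ is the homotopy pushout of $V'\leftarrow V'\cap V_0\to V_0$, and
that pushouts of spaces over $A$ are formed in spaces. Finally, for a vector
bundle $\xi$ over $A$, the object $\pair{\xi,\xi\setminus 0}_A$ is the
parametrized sphere $S^\xi$.

\subsection{The unit and the counit}

Embed $M$ in $\R^n\subset\Rhat=\R^n\cup\{\infty\}$, with normal bundle $\nu$.
Let $N\cong\nu$ be an open tubular neighbourhood with projection
$\rho\colon N\to M$, and put
\[
  T=\Sigma^{-n}\pair{N,N\setminus M}_M\simeq\Sigma^{-n}S^\nu\simeq S^{-\tau_M}.
\]
Define $\eta\colon S\to r_!T$ as the $n$--fold desuspension of
\begin{equation}
\label{eq:eta}
  \Sigma^nS\simeq\pair{\Rhat,\infty}
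  \longrightarrow\pair{\Rhat,\Rhat\setminus M}
  \xleftarrow{\ \simeq\ }\pair{N,N\setminus M}\simeq\Sigma^nr_!T.
\end{equation}
This is the Pontryagin--Thom collapse map. Indeed, the collapse
$\Rhat\to N\cup\{\infty\}=M^\nu$ is the identity on $N$, and it carries
$\Rhat\setminus M$ into $M^\nu\setminus M$, which contracts to the basepoint.

Next, regard $N\times M$ as a space over $M\times M$ via $\rho\times\id$, and
let $\Delta=\{(x,x)\mid x\in M\}\subset N\times M$. We claim that
\begin{equation}
\label{eq:diag}
  \pair{N\times M,(N\times M)\setminus\Delta}_{M\times M}\simeq\Sigma^nU_M.
\end{equation}
As $M$ is compact, there is an open ball $D$ around $0\in\R^n$ such that
$x+D\subset N$ for all $x\in M$. The map $(v,x)\mapsto(x+v,x)$ is an open
embedding $D\times M\to N\times M$ which takes $0\times M$ onto $\Delta$. Its
composite with $\rho\times\id$ is homotopic to $(v,x)\mapsto(x,x)$ through
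the maps $(v,x)\mapsto(\rho(x+tv),x)$. By (P\ref{P:htpy})--(P\ref{P:exc}),
the left hand side of \eqref{eq:diag} is therefore equivalent to
\[
  \delta_!\pair{D\times M,(D\setminus 0)\times M}_M\simeq\Sigma^n\delta_!S_M,
\]
as claimed. Define $\varepsilon\colon T\odot I\simeq\pi_1^\ast T\to U_M$ as
the $n$--fold desuspension of the map
\begin{equation}
\label{eq:epsilon}
  \pair{N\times M,(N\setminus M)\times M}_{M\times M}
  \longrightarrow\pair{N\times M,(N\times M)\setminus\Delta}_{M\times M}
\end{equation}
induced by the inclusion of pairs, followed by \eqref{eq:diag}.

\begin{proof}[Proof of Theorem~\ref{thm:cw}]
By Lemma~\ref{lm:one}, it is enough to show that the triangle composite
\[
  a\colon S_M\xrightarrow{\ r^\ast\eta\ }r^\ast r_!T
  \simeq(\pi_2)_!\pi_1^\ast T
  \xrightarrow{\ (\pi_2)_!\varepsilon\ }(\pi_2)_!U_M\simeq S_M
\]
is invertible. Consider the following commutative diagram in $\Sp_{/M}$. All
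spaces lie over $M$ via the second projection, and all maps are induced by
inclusions.
\[
\xymatrix@C=1.6em{
  \pair{\Rhat\times M,\infty\times M}_M \ar[d] \\
  \pair{\Rhat\times M,(\Rhat\setminus M)\times M}_M \ar[d]
  &
  \pair{N\times M,(N\setminus M)\times M}_M \ar[l]_-{\simeq}\ar[d]
  \\
  \pair{\Rhat\times M,(\Rhat\times M)\setminus\Delta}_M
  &
  \pair{N\times M,(N\times M)\setminus\Delta}_M \ar[l]_-{\simeq}
}
\]
The horizontal maps are equivalences by excision. By (P\ref{P:bc}), the
zigzag from the top entry to the upper right hand entry is $r^\ast$ applied
to \eqref{eq:eta}, and the right hand vertical map is $(\pi_2)_!$ applied to
\eqref{eq:epsilon}. So, up to equivalences at its source and target,
$\Sigma^na$ is the composite of the left hand column.

That composite is induced by the identity of $\Rhat\times M$ and the
inclusion $\infty\times M\subset(\Rhat\times M)\setminus\Delta$. The
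homeomorphism $(u,x)\mapsto(u-x,x)$ of $\Rhat\times M$, where
$\infty-x=\infty$, identifies this inclusion with
\[
  \infty\times M\subset(\Rhat\setminus 0)\times M.
\]
The latter is a homotopy equivalence because $\Rhat\setminus 0$ is
contractible. Thus $a$ is invertible by (P\ref{P:htpy}).
\end{proof}

\section{Proof of the existence theorem}
\label{sec:proof}

It remains to put the two halves together. By a \emph{fibrewise
Pontryagin--Thom collapse map} for a bundle $p\colon E\to B$ of smooth closed
manifolds we mean a morphism $S_B\to p_!S^{-\tau_p}$ which restricts over
each point of $B$ to the collapse map of the fibre. The map used in
\cite{Lahtinen} is the one of \cite[Def.~4.14]{ABG}. Our argument applies to
every such map.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(\ref{it:exist}) and (\ref{it:twist}):
Proposition~\ref{prop:fibrewise} provides an arrow
$\eta\colon S_B\to p_!\omega_p$ such that $\eta^X$ is universal for all $X$.
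Let $\theta_p$ be the morphism with arrow $\eta$. Then
$\varphi\oslash\theta_p$ has arrow $\eta^X$, so $\theta_p$ and
$\varphi\oslash\theta_p$ are cartesian by Lemma~\ref{lm:cart}. Any other
cartesian morphism over $p$ with target $S_B$ differs from $\theta_p$ by an
isomorphism over $E$, so (\ref{it:twist}) holds for every choice of
$\theta_p$.

(\ref{it:mfld}):
A fibre bundle is a Serre fibration, so its fibres are its homotopy fibres.
By Theorem~\ref{thm:cw}, they are Costenoble--Waner dualizable, and the
fibres of a fibrewise collapse map $\eta$ are duality units. By
Proposition~\ref{prop:fibrewise}(\ref{it:recognize}) and
Lemma~\ref{lm:cart}, the morphism $\theta_p^{\Sp}$ with arrow $\eta$ is
cartesian.

(\ref{it:transport}):
By (B\ref{B:L}), applying $L$ pointwise preserves $\odot$, the unit
$1$--cells, their constraints and the $1$--cell $I$. It therefore preserves
triangle composites, and takes duality units to duality units. The arrow of
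$L_\fw(\theta_p^{\Sp})$ has fibres $L(\eta_b)$, so these are duality units in
$\calC$. Hence $p$ is small-fibred with respect to $\calC$, and
$L_\fw(\theta_p^{\Sp})$ is cartesian by
Proposition~\ref{prop:fibrewise}(\ref{it:recognize}) and
Lemma~\ref{lm:cart}.
\end{proof}

\begin{rem}
Base change along a homotopy cartesian square does not alter the fibres of an
arrow, and so preserves the hypothesis of
Proposition~\ref{prop:fibrewise}(\ref{it:recognize}). Consequently
part~(\ref{it:twist}) of Theorem~\ref{thm:main} also holds for every base
change of $\theta_p$. In the terminology of \cite{Lahtinen}, this says that
$\theta_p$ is hypercartesian.
\end{rem}

\begin{thebibliography}{CCRY22}

\bibitem[ABG18]{ABG}
M.~Ando, A.~J. Blumberg and D.~Gepner,
\emph{Parametrized spectra, multiplicative Thom spectra and the twisted
Umkehr map}, Geom. Topol. \textbf{22} (2018), 3761--3825.

\bibitem[Ati61]{Atiyah}
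M.~F. Atiyah, \emph{Thom complexes},
Proc. London Math. Soc. (3) \textbf{11} (1961), 291--310.

\bibitem[CCRY22]{CCRY}
S.~Carmeli, B.~Cnossen, M.~Ramzi and L.~Yanovski,
\emph{Characters and transfer maps via categorified traces},
arXiv:2210.17364.

\bibitem[Cno23]{Cnossen}
B.~Cnossen, \emph{Twisted ambidexterity in equivariant homotopy theory},
arXiv:2303.00736.

\bibitem[CW16]{CW}
S.~R. Costenoble and S.~Waner,
\emph{Equivariant ordinary homology and cohomology},
Lecture Notes in Math. 2178, Springer, 2016.

\bibitem[DP80]{DP}
A.~Dold and D.~Puppe, \emph{Duality, trace, and transfer},
Proceedings of the International Conference on Geometric Topology
(Warsaw, 1978), PWN, 1980, 81--102.

\bibitem[HKK24]{HKK}
K.~Hilman, D.~Kirstein and C.~Kremer,
\emph{Parametrised Poincar\'e duality and equivariant fixed points methods},
arXiv:2405.17641.

\bibitem[Kle01]{Klein}
J.~R. Klein, \emph{The dualizing spectrum of a topological group},
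Math. Ann. \textbf{319} (2001), 421--456.

\bibitem[Lah26]{Lahtinen}
A.~Lahtinen, \emph{A theory of twisted umkehr maps}, arXiv:2603.23776.

\bibitem[Lan22]{Land}
M.~Land, \emph{Reducibility of low-dimensional Poincar\'e duality spaces},
M\"unster J. Math. \textbf{15} (2022); arXiv:1711.08179.

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher topos theory},
Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Lur]{Kerodon}
J.~Lurie, \emph{Kerodon}, \url{https://kerodon.net}.

\bibitem[Mac98]{MacLane}
S.~Mac~Lane, \emph{Categories for the working mathematician}, second edition,
Grad. Texts in Math. 5, Springer, 1998.

\bibitem[Mal19]{Malkiewich}
C.~Malkiewich, \emph{Parametrized spectra, a low-tech approach},
arXiv:1906.04773.

\bibitem[MS06]{MS}
J.~P. May and J.~Sigurdsson, \emph{Parametrized homotopy theory},
Math. Surveys Monogr. 132, Amer. Math. Soc., 2006.

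\bibitem[Vol21]{Volpe}
M.~Volpe, \emph{The six operations in topology}, arXiv:2110.10212.

\end{thebibliography}

\end{document}
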